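\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\re}{Re}

\title[A Short Solution to Meneguette's Problem]
{A Short Algebraic Solution to Meneguette's Polynomial Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{30C15, 26C10, 65L20}

\keywords{Zeros of polynomials, monotone coefficients, logarithmic
derivative, Brown methods}

\begin{document}

\begin{abstract}
In 1994, prompted by a conjecture of Jeltsch on Brown methods,
Meneguette [SIAM Review 36 (1994), 656--657] asked whether certain
polynomials keep their zeros in the unit disc when the leading
coefficient is increased. Castillo [arXiv:2607.20226] showed in 2026
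that they do, by proving a trigonometric inequality and following the
zeros as the coefficient varies. We give a short algebraic proof that
takes place at a single point and needs neither step. It also weakens
the hypothesis on the leading coefficient.
\end{abstract}

\maketitle

\section{Introduction and main result}

Meneguette's problem has its source in the numerical integration of
stiff differential equations. Jeltsch~\cite{J79} conjectured in 1979
that, for the multistep multi-derivative methods of
Brown~\cite{Brown77}, zero stability implies stiff stability. Work on
this conjecture~\cite{M87} led Meneguette to the following question,
published in 1994 as Problem~94-19 of SIAM Review~\cite{M94}. Consider
a real polynomial
\begin{equation}\label{eq:P}
P(z)=\sum_{j=0}^n a_jz^j,
\qquad
0<a_0\leq a_1\leq\cdots\leq a_{n-1},
\quad
a_n>0,
\end{equation}
whose zeros belong to the unit disc and for which
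\begin{equation}\label{eq:old}
na_n>(n-1)a_{n-1}.
\end{equation}
Do the zeros stay in the disc when $a_n$ is increased by an arbitrary
$d>0$?

For three decades there were only partial answers; our account of them
follows \cite[Section~1]{C26}, where further references are given. In
1995, Blondel used the Enestr\"om--Kakeya theorem to cover
$d\geq a_n/(n-1)$. Palindromic polynomials were handled in 2008 by
Meneguette, Botta and Cuminato, and in sharper form in 2014 by Botta,
Marques and Meneguette~\cite{BMM14}. In 2012, Botta, Meneguette,
Cuminato and McKee~\cite{BMCM12} settled the case in which some
$r\in(0,1)$ satisfies $ra_{n-1}<a_n<a_{n-1}$ and $a_j<ra_{j+1}$ for
$0\leq j\leq n-2$.

The first complete solution, and the only one known to us, is due to
Castillo~\cite[Theorem~1]{C26}. It has two parts. A trigonometric
inequality, obtained from identities for Chebyshev polynomials and a
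case analysis, shows that a zero can cross the unit circle in only one
direction as $d$ grows. The implicit function theorem, Rouch\'e's
theorem and a first-return argument then turn this local fact into the
global conclusion.

Here $d$ is kept fixed. At a hypothetical zero of modulus at least
one, we estimate the derivative of the reciprocal polynomial twice:
from below using the zeros of $P$, and from above using its
coefficients. The two estimates are incompatible. Since both are valid
off the unit circle as well as on it, no zero has to be followed. The
argument needs only
\begin{equation}\label{eq:new}
(n+2)a_n\geq na_{n-1}
\end{equation}
in place of~\eqref{eq:old}, and so covers additional polynomials, such
as $3+5z+5z^2+3z^3=(1+z)(3+2z+3z^2)$.

We take from~\cite{C26} the passage to the reciprocal polynomial, the
idea of bounding the real part of its radial derivative at a point
where its value is real, and the use of summation by parts for that
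purpose. The lower estimate is the classical bound for a logarithmic
derivative, as used by Tur\'an~\cite{T39}. What we add is
Lemma~\ref{lem:upper}, with its direct proof on the whole closed disc,
and the comparison of the two estimates. Sections~\ref{sec:main}
and~\ref{sec:lemma} contain the entire proof. The last section records
what~\eqref{eq:new} gives for Brown methods.

The open unit disc is denoted by $\mathbb D$ and its closure by
$\overline{\mathbb D}$.

\begin{theorem}\label{thm:main}
Let $P$ be a polynomial of the form~\eqref{eq:P}, with $n\geq1$, whose
zeros belong to $\overline{\mathbb D}$. If \eqref{eq:old}
or~\eqref{eq:new} holds and $d>0$, then the zeros of $P(z)+dz^n$
belong to $\mathbb D$.
\end{theorem}

Under~\eqref{eq:old}, this is exactly Castillo's theorem.

\section{Proof of the main result}\label{sec:main}

Both estimates rest on the inequality
\begin{equation}\label{eq:half}
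2\re\frac{\zeta}{1-\zeta}
=\frac{1-|\zeta|^2}{|1-\zeta|^2}-1\geq-1,
\qquad
\zeta\in\overline{\mathbb D}\setminus\{1\}.
\end{equation}
The upper one is the next lemma, which is proved in
Section~\ref{sec:lemma}.

\begin{lemma}\label{lem:upper}
Let $f(\zeta)=\sum_{j=1}^n b_j\zeta^j$, where
$b_1\geq\cdots\geq b_n\geq0$. If $|w|\leq1$ and $f(w)=-t$ with $t>0$,
then
$$
2\re\bigl(wf'(w)\bigr)\leq nb_1-(n+2)t.
$$
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Condition~\eqref{eq:new} holds in every case. For $n\geq2$ it follows
from~\eqref{eq:old}, because $(n-1)/n\geq n/(n+2)$; for $n=1$ the
hypothesis on the zeros gives $a_0\leq a_1$.

Let $z_1,\ldots,z_n$ be the zeros of $P$, repeated according to
multiplicity, and put $f(\zeta):=\sum_{j=1}^n a_{n-j}\zeta^j$. Then
$$
a_n+f(\zeta)=\zeta^nP(1/\zeta)=a_n\prod_{j=1}^n(1-z_j\zeta).
$$
Assume that $P(z)+dz^n=0$ for some $z$ with $|z|\geq1$, and let
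$w:=1/z$. Then $a_n+f(w)=-d\neq0$, so each $z_jw$ belongs to
$\overline{\mathbb D}\setminus\{1\}$. Logarithmic differentiation of
the product and~\eqref{eq:half} give
$$
2\re\bigl(wf'(w)\bigr)
=d\sum_{j=1}^n2\re\frac{z_jw}{1-z_jw}\geq-nd.
$$
But Lemma~\ref{lem:upper} with $t=a_n+d$, followed by~\eqref{eq:new},
gives
$$
2\re\bigl(wf'(w)\bigr)
\leq na_{n-1}-(n+2)(a_n+d)\leq-(n+2)d.
$$
Since $d>0$, this is a contradiction.
\end{proof}

\section{Proof of Lemma~\ref{lem:upper}}\label{sec:lemma}

\begin{proof}
As $f(1)\geq0$, we have $w\neq1$. Let $c:=w/(1-w)$, so that
$2\re c\geq-1$ by~\eqref{eq:half}. With $b_{n+1}:=0$, define for
$1\leq k\leq n$
$$
\delta_k:=b_k-b_{k+1}\geq0,
\qquad
u_k:=w+w^2+\cdots+w^k=c-cw^k.
$$
Summation by parts gives $\sum_k\delta_k=b_1$ and
$\sum_k\delta_ku_k=f(w)=-t$.

Squaring $|u_k-c|\leq|c|$ yields $|u_k|^2\leq2\re(\bar c\,u_k)$, and
therefore
\begin{equation}\label{eq:moment}
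\sum_k\delta_k|u_k|^2\leq-2t\re c\leq t.
\end{equation}
Next,
$$
\sum_{j=1}^k jw^j=\frac{u_k-kw^{k+1}}{1-w}=(1+c)u_k+k(u_k-c).
$$
Summing with the weights $\delta_k$, we get
$wf'(w)=-(1+c)t+\sum_k\delta_k\,k(u_k-c)$. Since $2\re c\geq-1$,
\begin{equation}\label{eq:derivative}
2\re\bigl(wf'(w)\bigr)\leq-t+\sum_k\delta_k\,k(1+2\re u_k).
\end{equation}
Finally, because $1\leq k\leq n$,
$$
\begin{aligned}
k(1+2\re u_k)
&=k|1+u_k|^2-k|u_k|^2\\
&\leq n|1+u_k|^2-|u_k|^2
=n(1+2\re u_k)+(n-1)|u_k|^2.
\end{aligned}
$$
Inserting this in~\eqref{eq:derivative} and using~\eqref{eq:moment},
we conclude that
\[
2\re\bigl(wf'(w)\bigr)
\leq-t+n(b_1-2t)+(n-1)t=nb_1-(n+2)t.\qedhere
\]
\end{proof}

When $|w|=1$, the quantities $|1+u_k|^2$ and $|u_k|^2$ are the squared
Chebyshev polynomials of \cite[Section~3]{C26}. The derivation
of~\eqref{eq:moment} is the analogue, for points in a disc, of the
usual proof of the Bhatia--Davis variance bound~\cite{BD00}.

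\section{Application to Brown methods}

By a result of Jeltsch and Kratz~\cite{JK78} (see also
\cite[Section~1]{BMCM11}), the characteristic polynomial of the Brown
$(K,L)$ method is
$$
p(z)=\alpha_Kz^K+\sum_{j=1}^K(-1)^jb_jz^{K-j},
\quad
b_j=\binom Kj j^{-L},
\quad
\alpha_K=\sum_{j=1}^K(-1)^{j-1}b_j.
$$
Zero stability requires the zeros of $p$ to belong to
$\overline{\mathbb D}$. Put
$$
\varphi(x):=x+\frac{(x+1)^{L+1}}{x^L},
\qquad
K_L:=\min\{\varphi(1),\ldots,\varphi(L)\}.
$$

\begin{corollary}\label{cor:brown}
Suppose that $L\geq8$, that $K\leq K_L$, and that the Brown $(K,L)$
method is zero-stable. Then the zeros of $p(z)+\gamma z^K$ belong to
$\mathbb D$ whenever $\gamma>0$.
\end{corollary}

\begin{proof}
It suffices to check that Theorem~\ref{thm:main} applies to
$$
(-1)^Kp(-z)=\alpha_Kz^K+b_1z^{K-1}+\cdots+b_K.
$$
For $1\leq j<K$, the inequality $b_{j+1}\leq b_j$ is equivalent to
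$K\leq\varphi(j)$. This holds because $K\leq K_L$ and $\varphi$
increases on $[L,\infty)$. The alternating sum $\alpha_K$ thus has
terms of non-increasing modulus, whence
$$
\alpha_K\geq K-\frac{K(K-1)}{2^{L+1}}.
$$
Condition~\eqref{eq:new} reads $(K+2)\alpha_K\geq K^2$ and implies
$\alpha_K>0$. By the last bound, it holds provided that
$$
(K+2)(K-1)\leq2^{L+2}.
$$
If $L=8$, then $K\leq\varphi(8)<32$, and $33\cdot30\leq2^{10}$. If
$L\geq9$, then $K\leq\varphi(L)<4L+3$, and
$(K+2)(K-1)<16(L+1)^2\leq2^{L+2}$.
\end{proof}

Castillo obtains this zero-location property for $L\geq10$ and combines
it with results from~\cite{M87} to deduce stiff
stability~\cite[Corollary~3]{C26}. In his deduction, the restriction
$L\geq10$ is invoked only to verify~\eqref{eq:old}.
Corollary~\ref{cor:brown} supplies the same polynomial input for $L=8$
and $L=9$.

\end{document}
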